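\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{mathpazo}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\zb}{{\bar z}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\IP}[1]{\langle#1\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

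\begin{document}

\title{Opers from nonabelian Hodge by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple, simply connected complex Lie group and $C$ a compact
Riemann surface of genus at least $2$. Dumitrescu, Fredrickson, Kydonakis,
Mazzeo, Mulase and Neitzke proved Gaiotto's conjecture that the flat
connections attached to a point of the Hitchin component tend, in a scaling
limit $R \to 0$, to the $G$-oper with the same differentials. We give an
elementary proof of their theorem, with an error $O(R^4)$ in every $\cC^k$
norm. The harmonic metric is estimated directly, by the maximum principle.
No implicit function theorem is used and no linearized operator is inverted.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}

A point $\bu$ of the Hitchin base determines a Higgs field $\varphi_\bu$, and
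for each $R > 0$ a harmonic metric $h(R)$ for $R\varphi_\bu$. For
$\hbar \in \C^\times$ one can then form the flat connections
\begin{equation} \label{eq:intro-family}
 \nabla_{R,\hbar,\bu} = \hbar^{-1}\varphi_\bu + D_{h(R)}
   + \hbar R^2 \varphi_\bu^{\dagger_{h(R)}}.
\end{equation}
Gaiotto \cite{Gaiotto} conjectured that they converge to an oper as
$R \to 0$. This was proved in \cite{DFKMMN} for every simple, simply connected
$G$, and the oper was identified. Our purpose is to give a simpler proof of
that result, which is Theorem \ref{thm:main} below. The whole of the analysis
is contained in Lemma \ref{lem:estimate}.

\subsection{The case of $G = SL(2,\C)$}

Here $\bu$ is a quadratic differential $\phi$. The metric $h(R)$ is induced by
a conformal metric $R^{-2}\e^{2f} g_\natural$ on $C$, where $g_\natural$ has
curvature $-4$. With $\Delta$ one quarter of the Laplacian of $g_\natural$,
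Hitchin's equation reads
\begin{equation}
 \Delta f = \e^{2f} - 1 - R^4 \abs{\phi}^2 \e^{-2f}.
\end{equation}
Looking at a minimum of $f$, and then at a maximum, gives
$0 \le 2f \le R^4 \sup \abs{\phi}^2$. This classical argument
(cf.~\cite{Wolf}) is the model for what follows.

\subsection{The case of general $G$}

Think of $G = SL(N,\C)$. The function $f$ is replaced by a matrix, the
logarithm of the ratio of $h(R)$ to a diagonal model metric. In frames which
are unitary for the model, this is a Hermitian matrix $\xi$, and the maximum
principle still shows that $\xi = O(R^4)$. The trouble is that the model
degenerates as $R \to 0$. To take the limit of \eqref{eq:intro-family} we must
return to frames independent of $R$, and this multiplies the $k$-th
superdiagonal of $\xi$ by $R^{-k}$. For $k \ge 4$ nothing useful is left of
the estimate.

We therefore change frames gradually. Let $\chi_s$ be obtained from $\xi$ by
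multiplying its $k$-th diagonal by $(s/R)^k$. Thus $\chi_R = \xi$, and we want
to bound $\chi_s$ for some $s$ independent of $R$. Each $\chi_s$ solves a
version of Hitchin's equation whose inhomogeneous term is $O(R^4)$,
\emph{uniformly in $s$}. Although $\chi_s$ is not Hermitian, the maximum
principle applies to it as long as it is small, and shows that it is then
$O(R^4)$. Since $\chi_s$ starts out small and moves continuously, it stays
small.

\subsection{Earlier work}

The proof in \cite{DFKMMN} constructs the harmonic metric afresh, by
perturbation from $R = 0$. The equation is restricted to the fixed bundle of
Hitchin's involution $\sigma$. Its linearization, which is not self-adjoint,
is inverted on H\"older spaces by means of a vanishing lemma, an index
argument and a triangularity argument. The analytic implicit function theorem
then produces a complex solution. This solution is shown to be Hermitian, is
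identified with the harmonic metric by uniqueness, and is expanded in powers
of $R$. The theorem has since been extended to other strata of the moduli
space \cite{CW,Kwong}, to parabolic bundles \cite{CFW}, to Cayley components
\cite{KY}, and to the limit $R \to \infty$ \cite{AG}. To our knowledge, the
existing proofs in higher rank all follow this perturbative route.

None of those steps occurs here. They are replaced by two pointwise
inequalities and the intermediate value theorem. The only elliptic estimate we
need is the standard one for $\bar\partial$, and it serves only to pass from
$\chi_s$ to its derivatives. On the other hand, the perturbative method shows
that the family is real analytic in $R$. That is not part of the theorem, and
we do not reprove it.

From \cite{DFKMMN} we take the setup, the cancellation \eqref{eq:cancellation}
and the gauge transformation in Proposition \ref{prop:oper}; all are verified
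below. Step (1) of Lemma \ref{lem:estimate} is a standard computation for
Hermitian--Einstein metrics, cf.~\cite{Simpson,LT}. Gradient terms are
absorbed in step (2) as they are for harmonic maps with small image
\cite{HKW}, and the use of conjugation by a weight to prove off-diagonal decay
goes back to Combes and Thomas \cite{CT}. What we add is the observation that
these tools, applied along the path $s \mapsto \chi_s$, suffice.

\section{Background}

\subsection{The principal $\fsl(2,\C)$-triple}

Let $G$ be a simple, simply connected complex Lie group, with a Chevalley
basis $h_{\alpha_i}, x_\alpha$ of $\fg$ and corresponding Borel subgroup $B$.
Let $\rho$ be the conjugation with $\rho(x_\alpha) = -x_{-\alpha}$, let $K$ be
the compact real form it defines, and write $Y^* = -\rho(Y)$. We give $\fg$
the Hermitian product $\IP{Y,Z} = \Tr(\ad Y \ad Z^*)$. The adjoint of $\ad Y$
is $\ad Y^*$, so $\abs{Y}$ is the Hilbert--Schmidt norm of $\ad Y$. In
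particular $\abs{Y^*} = \abs{Y}$ and $\abs{[Y,Z]} \le \abs{Y}\abs{Z}$.

Put $H = \sum_{\alpha > 0} h_\alpha = \sum_i r_i h_{\alpha_i}$ and
$X_\pm = \sum_i \sqrt{r_i}\, x_{\pm\alpha_i}$. Then
\begin{equation}
 [H,X_\pm] = \pm 2X_\pm, \qquad [X_+,X_-] = H, \qquad
 H^* = H, \qquad X_\pm^* = X_\mp.
\end{equation}
By \cite{Kostant}, $\fg$ is a sum of irreducible representations of this
triple, of dimensions $2m_n + 1$ with $m_n \ge 1$. Choose a highest weight
vector $X_n \in \fb$ in each, so that
\begin{equation}
 [X_+,X_n] = 0, \qquad [H,X_n] = 2m_n X_n.
\end{equation}

\begin{lem} \label{lem:positivity}
Every $Y \in \fg$ satisfies
\begin{equation}
 2\abs{[X_+,Y]}^2 + \IP{[H,Y],Y} = \abs{[X_+,Y]}^2 + \abs{[X_-,Y]}^2
 \ge 2\abs{Y}^2.
\end{equation}
If $Y^* = Y$, then $\abs{[X_+,Y]} \ge \abs{Y}$.
\end{lem}

\begin{proof}
The equality follows from $H = [X_+,X_-]$. The self-adjoint operator
$\ad X_- \ad X_+ + \ad X_+ \ad X_-$ acts on the weight $2k$ of the $n$-th
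summand by $2(m_n^2 + m_n - k^2) \ge 2$, which gives the inequality. If
$Y^* = Y$, then $[X_+,Y]^* = -[X_-,Y]$, so the two brackets have equal norms.
\end{proof}

\subsection{The Hitchin component}

Let $C$ be a compact Riemann surface of genus at least $2$, with a spin
structure. For two coordinates $z, z'$ put
$\alpha_{z,z'} = \sqrt{\de z}/\sqrt{\de z'}$. Let $P$ be the holomorphic
$G$-bundle with one trivialization for each coordinate chart and transition
functions $\alpha_{z,z'}^H$. Local formulas refer to these trivializations.
The subgroup $B$ defines a reduction $F \subset P$.

Fix a point $\bu = (\phi_n)$ of the Hitchin base
$\bigoplus_n H^0(C,K_C^{m_n+1})$, and write $\phi_n = p_n \, \de z^{m_n+1}$.
For $s \ge 0$ set
\begin{equation}
 \Phi_s = X_- + q_s, \qquad q_s = \sum_n s^{m_n+1} p_n X_n.
\end{equation}
Both $X_- \de z$ and the $p_n X_n \de z$ are global holomorphic sections of
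$\ad P \otimes K_C$. The Higgs bundle in the Hitchin component over $\bu$ is
$(P,\varphi_\bu)$ with $\varphi_\bu = \Phi_1 \de z$; the one over the origin
has $\varphi_\bzero = \Phi_0 \de z$.

\subsection{The natural reduction} \label{sec:natural}

Let $g_\natural = \lambda^2 \abs{\de z}^2$ be the conformal metric of curvature
$-4$, so $\partial_z \partial_\zb \log \lambda = \lambda^2$. The
\emph{natural reduction} of $P$ to $K$ is $Q_\natural = \lambda^{H/2} K$. It
equips $\ad P$ with an adjoint $Y^\dagger = \Ad(\lambda^H) Y^*$ and a metric
$\IP{Y,Z} = \Tr(\ad Y \ad Z^\dagger)$. \emph{All norms on $\ad P$ refer to this
metric, which does not depend on $R$.} Its Chern connection is
\begin{equation}
 D = \partial_\natural + \bar\partial
   = \de - (\partial_z \log \lambda) H \, \de z,
 \qquad F_D = \lambda^2 H \, \de z \wedge \de \zb.
\end{equation}
Thus the components of $D$ on $\ad P$ obey $[D_z,D_\zb] = \lambda^2 \ad H$.
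We write
\[
 \Delta = \lambda^{-2} \partial_z \partial_\zb, \qquad
 \abs{DY}^2 = \lambda^{-2}\left(\abs{D_z Y}^2 + \abs{D_\zb Y}^2\right).
\]

For $s > 0$, $s^{H/2}$ is a global $D$-parallel automorphism of $P$, and
comparing weights gives
\begin{equation} \label{eq:scaling}
 \Ad(s^{H/2}) \Phi_t = s^{-1} \Phi_{st}, \qquad
 \Ad(s^{H/2}) \Phi_t^\dagger = s \, \Phi_{t/s}^\dagger.
\end{equation}
We have $\Phi_t^\dagger = \lambda^2 X_+ + q_t^\dagger$. Since $X_+$ commutes
with $q_s$, and (taking adjoints) $X_-$ commutes with $q_t^\dagger$,
\begin{equation} \label{eq:cancellation}
 \lambda^2 H + [\Phi_s, \Phi_t^\dagger] = [q_s, q_t^\dagger].
\end{equation}

\subsection{Harmonic reductions}

Any reduction $Q \subset P$ to $K$ defines a conjugation $\rho_Q$ of $\ad P$
and a Chern connection $D_Q$. Suppose $Q = a^{-1} Q_\natural$ for an
automorphism $a$ of $P$, and put $\gamma = a^\dagger a$. The metric of $Q$ on
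$\ad P$ is then $\IP{\Ad(\gamma)\,\cdot\,,\cdot\,}$, and so
\begin{equation} \label{eq:change}
 D_Q = \bar\partial + \gamma^{-1} \circ \partial_\natural \circ \gamma,
 \qquad -\rho_Q(Y) = \Ad(\gamma^{-1}) Y^\dagger.
\end{equation}
On forms, $\rho_Q$ also exchanges $\de z$ and $\de \zb$. By
\cite{Hitchin,Simpson}, for each $R > 0$ there is a unique smooth reduction
$Q = Q(R,\bu)$, called \emph{harmonic}, with
\begin{equation} \label{eq:hitchin}
 F_{D_Q} - R^2 [\varphi_\bu, \rho_Q(\varphi_\bu)] = 0.
\end{equation}
This fact is needed to state the main theorem. The proof uses only the
equation \eqref{eq:hitchin}.

\subsection{A construction of $G$-opers}

\begin{defn}
A \emph{$G$-oper} is a $G$-bundle with a flat connection and a reduction to
$B$, such that in suitable local trivializations of the reduction the
connection is $\de + A\,\de z$, with the class of $A$ in $\fg/\fb$ lying
everywhere in the $B$-orbit of the class of $X_-$.
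\end{defn}

For $\hbar \in \C^\times$, the oper $(P_\hbar, \nabla_{\hbar,\bu}, F_\hbar)$ of
\cite{DFKMMN} is given by the following data. The bundle $P_\hbar$ has
transition functions
\begin{equation} \label{eq:transition}
 \alpha_{z,z'}^H \exp\left(\hbar \, \alpha_{z,z'}^{-1}
 \partial_z \alpha_{z,z'} \, X_+\right),
\end{equation}
the reduction $F_\hbar$ is $B$ in each chart, and
$\nabla_{\hbar,\bu} = \de + \hbar^{-1}\Phi_1 \de z$ in the charts of the
projective structure given by Fuchsian uniformization. One computation shows
both that these data are consistent and that they describe the connection
\begin{equation} \label{eq:limit}
 \nabla_{0,\hbar,\bu} = \hbar^{-1}\varphi_\bu + D
   - \hbar \rho_{Q_\natural}(\varphi_\bzero)
 = \hbar^{-1}\Phi_1 \de z + D + \hbar \lambda^2 X_+ \de \zb.
\end{equation}

\begin{prop} \label{prop:oper}
The triple $(P_\hbar, \nabla_{\hbar,\bu}, F_\hbar)$ is a well-defined
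$G$-oper, and is isomorphic to $(P, \nabla_{0,\hbar,\bu}, F)$.
\end{prop}

\begin{proof}
Change the trivialization of $P$ in each chart by
$M_z = \exp(\hbar f_z X_+)$, where $f_z = \partial_z \log \lambda$. Since
$M_z \in B$, the reduction $F$ is still given by $B$. With
$\alpha = \alpha_{z,z'}$, the function $\lambda$ transforms by
$\abs{\alpha}^2$, so $f_{z'} = \alpha^2(f_z + \alpha^{-1}\partial_z\alpha)$.
Hence the new transition function
$M_{z'} \alpha^H M_z^{-1} = \alpha^H \exp(\hbar(\alpha^{-2} f_{z'} - f_z)X_+)$
is \eqref{eq:transition}.

Write $f = f_z$. Then $\Ad M_z$ fixes $X_+$ and $q_1$, and
\[
 \Ad(M_z) X_- = X_- + \hbar f H - \hbar^2 f^2 X_+, \qquad
 \Ad(M_z) H = H - 2\hbar f X_+,
\]
while $\de M_z \, M_z^{-1} = \hbar(\partial_z f \,\de z + \lambda^2 \de \zb)X_+$.
Therefore
\[
 M_z \circ \nabla_{0,\hbar,\bu} \circ M_z^{-1}
 = \de + \hbar^{-1}\Phi_1 \de z + \hbar (f^2 - \partial_z f) X_+ \de z.
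\]
Now $f^2 - \partial_z f = \lambda \, \partial_z^2(\lambda^{-1})$. In a Fuchsian
chart $\lambda^{-1}$ is $2\operatorname{Im} z$ or a M\"obius transform of it,
hence a combination of $1, z, \zb, z\zb$, and the last term vanishes. What
remains is flat because $\Phi_1$ is holomorphic. Modulo $\fb$ its coefficient
is $\hbar^{-1}X_- = \Ad(\hbar^{H/2})X_-$, so it is an oper.
\end{proof}

\section{The scaling limit}

\subsection{The main theorem}

\begin{thm} \label{thm:main}
Let $\bu$ be a point of the Hitchin base and $\hbar \in \C^\times$. As
$R \to 0$, the flat connections
\begin{equation}
 \nabla_{R,\hbar,\bu} = \hbar^{-1}\varphi_\bu + D_{Q(R,\bu)}
   - \hbar R^2 \rho_{Q(R,\bu)}(\varphi_\bu)
\end{equation}
in $P$ converge to the connection $\nabla_{0,\hbar,\bu}$ of \eqref{eq:limit},
with an error $O(R^4)$ in every $\cC^k$ norm. The triple
$(P, \nabla_{0,\hbar,\bu}, F)$ is a $G$-oper equivalent to
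$(P_\hbar, \nabla_{\hbar,\bu}, F_\hbar)$.
\end{thm}

This is Theorem 4.11 of the first arXiv version of \cite{DFKMMN}. For
$G = SL(N,\C)$, reductions to $K$ and $B$ are Hermitian metrics and
filtrations, and it becomes Theorem 3.2 there. Proposition \ref{prop:oper} has
already settled the last sentence, so only the convergence is at issue.

\subsection{A family of equations}

By the Cartan decomposition of $G$, there is a unique smooth section $\xi$ of
$\ad P$, depending on $R$, with
\begin{equation}
 Q(R,\bu) = R^{-H/2} \e^{-\xi/2} Q_\natural, \qquad \xi^\dagger = \xi.
\end{equation}
For $s > 0$ define
\begin{equation}
 \chi_s = \Ad\left((s/R)^{H/2}\right) \xi.
\end{equation}
To a section $\chi$ of $\ad P$ we attach the endomorphism
\[
 \tau_\chi = \frac{1 - \e^{-\ad \chi}}{\ad \chi}
 = \sum_{j \ge 0} \frac{(-\ad\chi)^j}{(j+1)!},
\]
which satisfies
$\e^{-\chi} \circ \partial_\natural \circ \e^{\chi}
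 = \partial_\natural + \tau_\chi \partial_\natural \chi$
and $\e^{-\ad\chi} Y = Y + \tau_\chi [Y,\chi]$.

For $Q = Q(R,\bu)$, the automorphism in \eqref{eq:change} is
$\gamma = R^{H/2} \e^{\xi} R^{H/2} = R^H \e^{\chi_1}$. Using
\eqref{eq:scaling}, we get
\begin{equation} \label{eq:connection}
 D_Q = D + \tau_{\chi_1} \partial_\natural \chi_1, \qquad
 -R^2 \rho_Q(\varphi_\bu) = \e^{-\ad \chi_1} \Phi_{R^2}^\dagger \, \de \zb.
\end{equation}
So the coefficient of $\de z \wedge \de \zb$ in \eqref{eq:hitchin} gives
\[
 D_\zb(\tau_{\chi_1} D_z \chi_1)
 = \lambda^2 H + [\Phi_1, \e^{-\ad\chi_1}\Phi_{R^2}^\dagger].
\]
Apply $\Ad(s^{H/2})$. By \eqref{eq:scaling}, this replaces
$\chi_1, \Phi_1, \Phi_{R^2}$ by $\chi_s, \Phi_s, \Phi_{R^2/s}$, since the
scalars $s^{-1}$ and $s$ cancel. By \eqref{eq:cancellation}, the resulting
equation for $\chi = \chi_s$ is
\begin{equation} \label{eq:main}
 D_\zb(\tau_\chi D_z \chi) = \left[\Phi_s, \tau_\chi[\Phi_t^\dagger,\chi]\right] + E,
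 \qquad E = [q_s, q_t^\dagger], \qquad t = R^2/s.
\end{equation}

\subsection{Proof of the main theorem}

\begin{lem} \label{lem:estimate}
As $R \to 0$, $\chi_1 = O(R^4)$ in every $\cC^k$ norm.
\end{lem}

\begin{proof}
We evaluate each pointwise inequality at the center of a Poincar\'e disc
coordinate. There $\lambda = 1$, so $\dagger$ and the norm are those of $\fg$.

Put $M = \sum_n \sup_C \lambda^{-1}\abs{p_n X_n}$. As $m_n \ge 1$, we have
$\abs{q_s} \le Ms^2$ for $s \le 1$. Let $\delta \in (0,\frac12]$ be a constant
depending only on $\fg$, to be specified in step (2), and fix
$\varepsilon \in (0,1]$ with $M\varepsilon^2 \le \delta$. From now on
$R \le s \le \varepsilon$. Then $t \le \varepsilon$ too, and $st = R^2$, so
\begin{equation} \label{eq:small}
 \abs{q_s} \le \delta, \qquad \abs{q_t} \le \delta, \qquad
 \abs{E} \le M^2 R^4.
\end{equation}
The argument has four steps.

\medskip

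\emph{(1) As $R \to 0$, $\sup \abs{\chi_R} \to 0$.}
For $s = R$ we have $t = R$, and $\chi = \xi$ is Hermitian. So $\tau_\xi$ is
self-adjoint and fixes $\xi$, whence
\[
 \tfrac12 \partial_z \abs{\xi}^2 = \IP{D_z\xi,\xi} = \IP{\tau_\xi D_z \xi, \xi}.
\]
Applying $\partial_\zb$ and using \eqref{eq:main},
\begin{equation} \label{eq:hermitian}
 \tfrac12 \Delta\abs{\xi}^2 = \IP{\tau_\xi D_z\xi, D_z\xi}
  + \IP{\tau_\xi[\Phi_R^\dagger,\xi], [\Phi_R^\dagger,\xi]} + \IP{E,\xi}.
\end{equation}
For real $x$ we have $(1-\e^{-x})/x \ge 1/(1+\abs{x})$, so
$\tau_\xi \ge 1/(1+\abs{\xi})$. Lemma \ref{lem:positivity} and
\eqref{eq:small} give
$\abs{[\Phi_R^\dagger,\xi]} \ge (1-\delta)\abs{\xi} \ge \frac12\abs{\xi}$. At a
maximum of $\abs{\xi}$ the left side of \eqref{eq:hermitian} is nonpositive,
and therefore
\[
 \frac{\abs{\xi}}{1+\abs{\xi}} \le 4M^2R^4.
\]

\medskip

\emph{(2) There is $c$, depending only on $\fg$, such that
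$\sup\abs{\chi_s} \le \delta$ implies $\sup\abs{\chi_s} \le 2cM^2R^4$.}
Write $\chi = \chi_s$. Since $\abs{\chi} \le \delta \le \frac12$, the series for
$\tau_\chi$ gives $\norm{\tau_\chi - 1} \le \delta$ and
$\norm{D_\zb\tau_\chi} \le \abs{D_\zb\chi}$. So we can rewrite \eqref{eq:main}
as
\[
 D_\zb D_z \chi = \tau_\chi^{-1}\left(
  \left[\Phi_s,\tau_\chi[\Phi_t^\dagger,\chi]\right] + E
  - (D_\zb\tau_\chi) D_z\chi \right).
\]
Each of $\tau_\chi^{\pm1} - 1$, $\Phi_s - X_-$ and $\Phi_t^\dagger - X_+$ has
norm at most $2\delta$. Hence there is $c \ge 1$, depending on $\fg$ but not on
$\delta$, with
\begin{equation} \label{eq:error}
 \left\lvert D_\zb D_z\chi - [X_-,[X_+,\chi]] \right\rvert
 \le c\left(\abs{D\chi}^2 + \delta\abs{\chi} + \abs{E}\right).
\end{equation}
We take $\delta = 1/(4c)$. From $[D_z,D_\zb] = \ad H$, then \eqref{eq:error},
then Lemma \ref{lem:positivity} and \eqref{eq:small}, we obtain
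\begin{align}
 \Delta\abs{\chi}^2
 &= \abs{D\chi}^2 + 2\re\IP{D_\zb D_z\chi,\chi} + \IP{[H,\chi],\chi} \notag \\
 &\ge \abs{D\chi}^2 + 2\abs{[X_+,\chi]}^2 + \IP{[H,\chi],\chi}
   - 2c\abs{\chi}\left(\abs{D\chi}^2 + \delta\abs{\chi} + \abs{E}\right) \notag \\
 &\ge \tfrac12\abs{D\chi}^2 + \abs{\chi}^2 - 2cM^2R^4\abs{\chi}.
 \label{eq:bochner}
\end{align}
At a maximum of $\abs{\chi}$ this gives $\abs{\chi} \le 2cM^2R^4$.

\medskip

\emph{(3) For small $R$, $\sup\abs{\chi_\varepsilon} \le 2cM^2R^4$.}
By (1), we may take $R$ so small that $\sup\abs{\chi_R} < \delta$ and
$2cM^2R^4 < \delta$. The function $s \mapsto \sup\abs{\chi_s}$ is continuous on
$[R,\varepsilon]$, because $\chi_s$ is a Laurent polynomial in $s$. It starts
below $\delta$, and by (2) it never equals $\delta$. So it stays below
$\delta$, and (2) applies at $s = \varepsilon$.

\medskip

\emph{(4) Derivatives.}
Let $\chi = \chi_\varepsilon$ and $A = \tau_\chi \partial_\natural \chi$.
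Integrating \eqref{eq:bochner} over $C$ shows that $A = O(R^4)$ in $L^2$. For
smooth sections $Y$ of a fixed holomorphic vector bundle over $C$, the
Cauchy--Pompeiu formula gives the standard estimate \cite[Ch.~I]{Vekua}
\begin{equation} \label{eq:dbar}
 \norm{Y}_{\cC^{r+1/2}} \le
 c_r\left(\norm{\bar\partial Y}_{\cC^r} + \norm{Y}_{L^2}\right),
 \qquad r = 0, \tfrac12, 1, \tfrac32, \dots,
\end{equation}
where non-integer exponents denote H\"older norms. Taking adjoints, it also
holds for $\partial_\natural$ on $\ad P$.

Suppose $\chi = O(R^4)$ in $\cC^r$, as (3) shows for $r = 0$. Since
$t = R^2/\varepsilon$, both $q_t$ and $E$ are $O(R^4)$ in every norm. So
\eqref{eq:main} says that $\bar\partial A = O(R^4)$ in $\cC^r$. By
\eqref{eq:dbar}, $A$ is $O(R^4)$ in $\cC^r$, and hence so is
$\partial_\natural\chi = \tau_\chi^{-1}A$. By \eqref{eq:dbar} again,
$\chi = O(R^4)$ in $\cC^{r+1/2}$. Thus $\chi_\varepsilon = O(R^4)$ in every
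$\cC^k$. The same holds for
$\chi_1 = \Ad(\varepsilon^{-H/2})\chi_\varepsilon$, because $\varepsilon$ does
not depend on $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:limit} and \eqref{eq:connection},
\[
 \nabla_{R,\hbar,\bu} - \nabla_{0,\hbar,\bu}
 = \tau_{\chi_1}\partial_\natural\chi_1
 + \hbar\left(\tau_{\chi_1}[\Phi_{R^2}^\dagger,\chi_1]
   + q_{R^2}^\dagger\right)\de\zb.
\]
Here $q_{R^2} = O(R^4)$ by its definition, and $\chi_1 = O(R^4)$ by Lemma
\ref{lem:estimate}, both in every $\cC^k$ norm. This proves the convergence,
and Proposition \ref{prop:oper} identifies the limit.
\end{proof}

\begin{rem}
The surface $C$ enters steps (1)--(3) only through $M$. Let $\xi^{(k)}$ be the
component of $\xi$ on which $\ad H = 2k$. These components are orthogonal, and
$\xi^{(-k)}$ is the adjoint of $\xi^{(k)}$. So step (3) yields
\[
 \sup\abs{\xi^{(k)}} \le 2cM^2R^4\,(R/\varepsilon)^{\abs{k}}
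 \qquad \text{for } R \le R_0,
\]
where $\varepsilon$ and $R_0$ depend only on $G$ and $M$. In particular this
decay is uniform in the genus and in the complex structure.
\end{rem}

\end{document}
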